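\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\newcommand{\cvd}{\overset{(d)}{\underset{T\to\infty}{\longrightarrow}}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}

\title{A short proof that long hyperbolic Brownian bridges converge to
the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Miermont proved that the Brownian continuum random tree is the
scaling limit of the range of a Brownian bridge in hyperbolic space. We
give a direct proof, based on
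\begin{itemize}
\item a description of the bridge in the upper half-space by two
independent processes, a Euclidean bridge and a biased real bridge,
\item Vervaat's relation between the real bridge and the excursion,
\item Laplace's method, applied to the formula for the hyperbolic distance.
\end{itemize}
The theorem of Bougerol and Jeulin on the radial part, which is the
starting point of the original proof, is not used. It follows from the
same argument.
\end{abstract}

\section{Introduction}

\subsection{Brownian bridges in hyperbolic space}

Fix $d\geq 2$ and a point $o$ in the hyperbolic space $H$ of dimension
$d$. We write $d_H$ for the distance, $B$ for Brownian motion on $H$
started at $o$, with generator $\frac12\Delta_H$, and $p_t(x,y)$ for its
transition density with respect to the volume measure. The Brownian bridge
$b_T$ of duration $T$ is the continuous process from $o$ to $o$ such that,
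for $0<t_1<\dots<t_k<T$, the vector $(b_T(t_1),\dots,b_T(t_k))$ has density
\begin{equation}\label{eq:fdd}
\frac{p_{t_1}(o,x_1)\,p_{t_2-t_1}(x_1,x_2)\cdots p_{T-t_k}(x_k,o)}{p_T(o,o)}\, .
\end{equation}
Its rescaled radial part is
$\rho_{(T)}(t)=d_H(o,b_T(Tt))/\sqrt T$, for $0\leq t\leq 1$. Throughout,
$\ee$ is a normalized Brownian excursion, and spaces of continuous
functions carry the uniform norm.

\begin{thm}[Bougerol and Jeulin \cite{BJ}]\label{thm:BJ}
As $T\to\infty$, the process $\rho_{(T)}$ converges in distribution to
$\ee$ in $\CC([0,1],\R)$.
\end{thm}

\subsection{Main result}

A continuous function $f:[0,1]\to\R_+$ with $f(0)=f(1)=0$ defines a
pseudo-distance on $[0,1]$ by
$$d_f(s,t)=d_f(t,s)=f(s)+f(t)-2\min_{[s,t]}f\, ,\qquad s\leq t\, .$$
Aldous' Brownian continuum random tree \cite{Aldous} is the quotient
$\TT_\ee=[0,1]/\{d_\ee=0\}$, with distance $d_\ee$. We denote the
projection by $p_\ee$ and take $o_\ee=p_\ee(0)$ as the root. Let
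$\RR_T=b_T([0,T])$ be the range of the bridge, and let $\M$ be the space of
pointed compact metric spaces up to isometry, with the pointed
Gromov--Hausdorff topology. Our purpose is to give a short proof of the
following result.

\begin{thm}[Chen and Miermont \cite{CM}]\label{thm:main}
For every $d\geq2$,
$$\left(\rho_{(T)},\Big(\RR_T,\frac{d_H}{\sqrt T},o\Big)\right)\cvd
\big(\ee,(\TT_\ee,d_\ee,o_\ee)\big)$$
in $\CC([0,1],\R)\times\M$.
\end{thm}

This statement contains Theorem \ref{thm:BJ}, which we do not assume.

\subsection{Methods and earlier work}

The proof in \cite{CM} starts from Theorem \ref{thm:BJ}, whose proof in
\cite{BJ} rests on formulas for the heat kernel and on stochastic
differential equations. It establishes that $b_T$ is invariant under
re-rooting, deduces a covering estimate for the range, and uses Gromov
hyperbolicity to show that the path stays close to geodesics. This gives
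tightness of the distances and an upper bound on their subsequential
limits. Re-rooting invariance of $\TT_\ee$ then forces this bound to be
an equality.

We need none of these steps. We measure the height of the bridge from a
point at infinity rather than from $o$. The height is then a real Brownian
bridge with an explicit bias, and given the height, the other coordinates
are Gaussian. Distances can therefore be computed, and the minimum in the
definition of $d_\ee$ comes from Laplace's method. Besides textbook
material, we use two classical facts on the excursion. For $u\in[0,1]$, put
$\theta_u\ee=(\ee_{(u+t)\bmod 1}-\ee_u,\ 0\leq t\leq 1)$. A \emph{standard}
bridge is a Euclidean Brownian bridge from $0$ to $0$ of duration $1$.
\begin{itemize}
\item[(E1)] The Euclidean norm of a standard bridge in $\R^3$ has the law
of $\ee$ \cite[Theorem XII.4.2]{RY}.
\item[(E2)] If $U$ is uniform on $[0,1]$ and independent of $\ee$, then
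$\theta_U\ee$ is a standard real bridge. This is Biane's form \cite{Biane}
of Vervaat's theorem \cite{Vervaat}.
\end{itemize}

Several of the ideas have been used before. The representation of $B$ in
the upper half-space is classical, and conditioning on the height is the
way Gruet \cite{Gruet} computes the heat kernel; see
\cite[Section 3]{MY}. Hobson \cite{Hobson} used (E2) to prove the identity
of Donati-Martin, Matsumoto and Yor stating that the reciprocal of the
exponential functional of a standard bridge has mean $1$; see also
\cite{CHY}. Formula \eqref{eq:shift} below is his computation, with a
general exponent and a test function. Lemma \ref{lem:height} is an
analogue, for a soft constraint, of the theorem of Durrett, Iglehart and
Miller \cite{DIM} on bridges conditioned to stay above $-\eps$. Chaumont
and Uribe Bravo \cite{CU} proved that theorem by a random cyclic shift.
Finally, we follow \cite{CM} in combining a uniform upper bound on
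distances with information at fixed pairs of times, and in the concluding
use of a correspondence.

Our argument is tied to the coordinates of real hyperbolic space. We do not
discuss the other rank one symmetric spaces, to which the methods of
\cite{BJ,CM} also apply, nor the infinite Brownian loop studied in
\cite[Section 5]{CM}.

Section \ref{sec:rep} describes the bridge in coordinates, Section
\ref{sec:height} finds the limit of its height, and Section \ref{sec:conv}
computes the distances and proves Theorem \ref{thm:main}.

\section{The bridge in the upper half-space}\label{sec:rep}

Let $\nu=(d-1)/2$. We denote by $(x,h)\in\R^{d-1}\times\R$ the point
$(x,e^{-h})$ of the upper half-space, call $h$ its height, and take
$o=(0,0)$. In these coordinates,
$\Delta_H=\partial_h^2+2\nu\,\partial_h+e^{-2h}\Delta_x$, and the distance
$r$ between $(x,h)$ and $(x',h')$ is given by
$$2\cosh r=e^{h-h'}+e^{h'-h}+e^{h+h'}|x-x'|^2\, .$$
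Since $e^r\leq 2\cosh r\leq 2e^r$, we get, with $\log 0=-\infty$,
\begin{equation}\label{eq:dist}
\Big|\,r-\max\big\{|h-h'|,\ h+h'+\log|x-x'|^2\big\}\Big|\leq\log 3\, .
\end{equation}

Let $W$ be a standard bridge in $\R^{d-1}$. For $f\in\CC([0,1],\R)$ and
$0\leq t\leq 1$, set
$$A_t(f)=T\int_0^t\exp\big(-2\sqrt T f(u)\big)\,\d u\, ,\qquad
\Phi_T^f(t)=\left(\sqrt{A_1(f)}\;W\Big(\frac{A_t(f)}{A_1(f)}\Big),\
\sqrt T f(t)\right).$$
Thus $\Phi_T^f$ is a path in $H$. Let $z$ be a standard real bridge, and
let $z_T$ be independent of $W$, with the biased law
\begin{equation}\label{eq:bias}
\E[F(z_T)]=\frac{\E[A_1(z)^{-\nu}F(z)]}{\E[A_1(z)^{-\nu}]}\, .
\end{equation}

\begin{lmm}\label{lem:rep}
The processes $(b_T(Tt),0\leq t\leq1)$ and $\Phi_T^{z_T}$ have the same law.
\end{lmm}

\begin{proof}
By the form of $\Delta_H$, we have
$B(t)=(\Gamma(\int_0^te^{-2Z_s}\d s),Z_t)$, where $Z$ is a real Brownian
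motion with drift $\nu$, and $\Gamma$ is an independent Brownian motion in
$\R^{d-1}$. Put $A=\int_0^Te^{-2Z_s}\d s$. Given $Z_T=h$, we can write
$Z_{Tt}=\sqrt T z(t)+th$ for $t\in[0,1]$. Given $Z$, the variable
$\Gamma(A)$ has density $(2\pi A)^{-\nu}e^{-|x|^2/(2A)}$. Given in addition
$\Gamma(A)=x$, we can write $\Gamma(Av)=\sqrt A\,W(v)+vx$ for $v\in[0,1]$.
By Bayes' formula, a version of the law of $B$ on $[0,T]$ given
$B(T)=(x,h)$ is obtained by using these expressions for $Z$ and $\Gamma$,
and biasing the law of $z$ by $A^{-\nu}e^{-|x|^2/(2A)}$.

This bias is at most $T^{-\nu}\exp(2\nu|h|+2\nu\sqrt T\max z)$, so this
version is weakly continuous in $(x,h)$ by dominated convergence. Another
version of the finite-dimensional conditional laws is given by
\eqref{eq:fdd}, with the endpoint $o$ replaced by $(x,h)$. It is weakly
continuous too, because $p_t$ is positive, continuous and bounded. As
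$B(T)$ has full support, the two versions agree at every point. The lemma
is the case $(x,h)=o$.
\end{proof}

\section{Limit of the height}\label{sec:height}

We will see that, after the shift (E2), the bias in \eqref{eq:bias}
essentially depends only on the two ends of the excursion, so that it has
no effect in the limit.

Using (E1), write $\ee=|\beta|$ with $\beta$ a standard bridge in $\R^3$.
Take $T\geq9$, and let $\eps=T^{-1/2}$ and $K=[0,\eps]\cup[1-\eps,1]$. For
$a>0$, define a random measure on $[0,1]$ and two random variables by
$$\mu_a(\d u)=T\exp\big(-2a\sqrt T\,\ee_u\big)\,\d u\, ,\qquad
I_a=\mu_a(K)\, ,\qquad J_a=\mu_a([0,1]\setminus K)\, .$$

\begin{lmm}\label{lem:moments}
For $a>0$ and $q\geq1$, there is a constant $C$, independent of $T$, such
that
$$\|I_a\|_{4/3}\leq C\, ,\qquad \|J_a\|_{4/3}\leq C\,T^{-1/16}\, ,\qquad
\|1/I_a\|_q\leq C\, .$$
\end{lmm}

\begin{proof}
The vector $\sqrt T\beta_u$ is centered Gaussian, with covariance
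$Tu(1-u)$ times the identity. For $0<u\leq1/2$ its density is at most
$(\pi Tu)^{-3/2}$, and therefore
$$\big\|\exp\big(-2a\sqrt T\,\ee_u\big)\big\|_{4/3}\leq
\min\big\{1,\,C(Tu)^{-9/8}\big\}\, .$$
The same bound holds for $\ee_{1-u}$. The first two estimates follow from
Minkowski's inequality and the change of variable $v=Tu$. Next,
$[0,1/T]\subset K$, so Jensen's inequality gives
$$\E[I_a^{-q}]\leq T\int_0^{1/T}\E\big[\exp\big(2aq\sqrt T\,\ee_u\big)\big]
\,\d u\leq\E\big[e^{2aq|N|}\big]\, ,$$
where $N$ is a standard Gaussian vector in $\R^3$.
\end{proof}

\begin{lmm}\label{lem:height}
As $T\to\infty$, the process $z_T$ converges in distribution to $\ee$.
\end{lmm}

\begin{proof}
Let $F$ be continuous on $\CC([0,1],\R)$, with $|F|\leq1$. We have
$A_1(\theta_u\ee)=\exp(2\sqrt T\,\ee_u)(I_1+J_1)$, so (E2) gives
\begin{equation}\label{eq:shift}
T\,\E[A_1(z)^{-\nu}F(z)]=\E[V]\, ,\qquad\text{where}\quad
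V=\frac{1}{(I_1+J_1)^{\nu}}\int_0^1F(\theta_u\ee)\,\mu_\nu(\d u)\, .
\end{equation}
Let $Y=I_\nu/I_1^\nu$. By Lemma \ref{lem:moments}, both $Y$ and $1/Y$ are
tight, and $J_a/I_a\to0$ in probability. Moreover
$\sup_{u\in K}\|\theta_u\ee-\ee\|_\infty\to0$, by uniform continuity of the
periodic extension of $\ee$. Hence
\begin{equation}\label{eq:ratio}
\frac VY=\Big(1+\frac{J_1}{I_1}\Big)^{-\nu}\int_0^1F(\theta_u\ee)\,
\frac{\mu_\nu(\d u)}{I_\nu}\longrightarrow F(\ee)\qquad\text{in probability.}
\end{equation}

Let $\tilde\beta$ be equal to $0$ on $K$, and to $\beta$ minus its chord on
$[\eps,1-\eps]$. By the Markov property, $\tilde\beta$ is independent of
$(\beta_u,u\in K)$, so $\tilde\ee=|\tilde\beta|$ is independent of $Y$.
Also $\|\tilde\ee-\ee\|_\infty\leq\max_K\ee\to0$. Together with
\eqref{eq:ratio} and the tightness of $Y$, this shows that
$V-YF(\tilde\ee)\to0$ in probability. This difference is at most
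$2(I_\nu+J_\nu)I_1^{-\nu}$ in absolute value, which is bounded in $L^{5/4}$
by Lemma \ref{lem:moments} and H\"older's inequality
($\frac45=\frac34+\frac1{20}$). So it tends to $0$ in $L^1$, and
$$T\,\E[A_1(z)^{-\nu}F(z)]=\E[Y]\,\E[F(\tilde\ee)]+o(1)\, .$$
Since $1/Y$ is tight, $\E[Y]$ stays bounded away from $0$. Dividing by the
same identity for $F=1$, we get
$\E[F(z_T)]=\E[F(\tilde\ee)]+o(1)\to\E[F(\ee)]$.
\end{proof}

\section{Convergence}\label{sec:conv}

It remains to read the distances from the height. For
$f\in\CC([0,1],\R)$, define a pseudo-distance on $[0,1]$ by
$$D_T^f(s,t)=\frac{d_H\big(\Phi_T^f(s),\Phi_T^f(t)\big)}{\sqrt T}\, .$$
In the next lemma the height is deterministic, and only $W$ is random.

\begin{lmm}\label{lem:dist}
Let $T\to\infty$ along a sequence, and let $f_T\to f$ in $\CC([0,1],\R)$,
where $f\geq0$ and $f(0)=f(1)=0$. Then
$\|D_T^{f_T}-d_f\|_\infty\to0$ in probability.
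\end{lmm}

\begin{proof}
Write $D=D_T^{f_T}$, $A_t=A_t(f_T)$, $X_t=\sqrt{A_1}\,W(A_t/A_1)$ and
$m(s,t)=\min_{[s,t]}f$. By \eqref{eq:dist}, uniformly in $s<t$,
\begin{equation}\label{eq:D}
D(s,t)=\max\left\{|f(s)-f(t)|,\ f(s)+f(t)+\frac{\log|X_t-X_s|^2}{\sqrt T}
\right\}+o(1)\, .
\end{equation}
As $|f(s)-f(t)|\leq d_f(s,t)$, we have to compare the logarithmic term with
$-2m(s,t)$. Bounding the integrand in $A_t-A_s$ by its maximum gives
\begin{equation}\label{eq:laplace}
\frac{\log(A_t-A_s)}{\sqrt T}\leq-2m(s,t)+o(1)\qquad\text{uniformly in }s<t\, .
\end{equation}
For fixed $s<t$, the left-hand side converges to $-2m(s,t)$, as one sees by
restricting the integral to a small interval around a minimum of $f$ on
$[s,t]$. In particular, $T^{-1/2}\log A_t\to0$ for every $t\in(0,1]$.

\smallskip
\noindent\emph{Upper bound.}
Fix $\gamma\in(0,1)$. By H\"older continuity of $W$, there is an a.s.\
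finite $C$, independent of $T$, such that
$|X_t-X_s|^2\leq C\,A_1^{1-\gamma}(A_t-A_s)^\gamma$ for all $s<t$. With
\eqref{eq:D} and \eqref{eq:laplace}, this gives
$D\leq d_f+2(1-\gamma)\max f+o(1)$, uniformly on $[0,1]^2$. Letting
$\gamma\uparrow1$, we obtain
$$\eta_T:=\max_{[0,1]^2}\,(D-d_f)\longrightarrow0\qquad\text{a.s.}$$

\smallskip
\noindent\emph{Fixed times.}
Fix $0<s<t\leq1$. Then $X_t-X_s$ has the law of $\sigma N$, where $N$ is a
standard Gaussian vector in $\R^{d-1}$ and
$$\sigma^2=(A_t-A_s)\,\frac{A_1-A_t+A_s}{A_1}\, .$$
The last fraction lies between $A_s/A_1$ and $1$, so
$T^{-1/2}\log\sigma^2\to-2m(s,t)$. Since $N\neq0$ a.s., \eqref{eq:D} shows
that $D(s,t)\to d_f(s,t)$ in probability.

\smallskip
\noindent\emph{Uniformity.}
Given $\delta>0$, choose a finite set $S\subset(0,1]$ such that every
$s\in[0,1]$ satisfies $d_f(s,s')\leq\delta$ for some $s'\in S$. Then
$D(s,s')\leq\delta+\eta_T$, and the triangle inequalities for $D$ and $d_f$
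give
$$\|D-d_f\|_\infty\leq\max_{S\times S}|D-d_f|+2\eta_T+4\delta\, .$$
The first two terms on the right tend to $0$ in probability, and $\delta$
is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\to\infty$ along an arbitrary sequence. By Lemma \ref{lem:height} and
Skorokhod's representation theorem, we can realize the $z_T$ and $\ee$ on
one probability space so that $z_T\to\ee$ uniformly, almost surely. Take
$W$ independent of all these processes. By Lemma \ref{lem:rep}, we may
define $b_T(Tt)=\Phi_T^{z_T}(t)$. Applying Lemma \ref{lem:dist}
conditionally on $\ee$ and the $z_T$, and then dominated convergence, we get
\begin{equation}\label{eq:final}
\max_{s,t\in[0,1]}\left|\frac{d_H(b_T(Ts),b_T(Tt))}{\sqrt T}-d_\ee(s,t)\right|
\longrightarrow0\qquad\text{in probability.}
\end{equation}
Taking $s=0$ shows that $\|\rho_{(T)}-\ee\|_\infty\to0$ in probability. The
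pairs $(b_T(Tt),p_\ee(t))$, for $t\in[0,1]$, form a correspondence between
$(\RR_T,d_H/\sqrt T)$ and $\TT_\ee$ which matches the roots. Its distortion
is the left-hand side of \eqref{eq:final}, and it bounds the pointed
Gromov--Hausdorff distance between the two spaces
\cite[Section 7.3.3]{BBI}. Both coordinates in Theorem \ref{thm:main}
therefore converge in probability on this space, and so they converge
jointly in distribution.
\end{proof}

\end{document}
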